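\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\cala}{\mathscr{A}}
\newcommand{\calb}{\mathscr{B}}
\newcommand{\calc}{\mathscr{C}}
\newcommand{\cale}{\mathscr{E}}
\newcommand{\calf}{\mathscr{F}}
\newcommand{\call}{\mathscr{L}}
\newcommand{\calm}{\mathscr{M}}
\newcommand{\calr}{\mathscr{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{{\rm Id}}
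\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Invariant manifolds of low regularity]{Invariant manifolds of low regularity for stochastic partial differential equations in continuously embedded Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the stochastic invariance of finite dimensional $C^{1,\alpha}$-submanifolds for stochastic partial differential equations in continuously embedded Hilbert spaces with continuous drift and $\beta$-H\"older volatilities. With an explicit formula for the second order term, the tangency criterion which Bhaskaran and Tappe proved for $C^2$-submanifolds is valid precisely when $\alpha+2\beta>1$ or $(\alpha,\beta)\in\{(1,0),(0,\frac12)\}$. In particular, it holds for all $C^1$-submanifolds if the volatilities are $\frac12$-H\"older. For $\alpha+2\beta<1$ no choice of the second order term gives a valid criterion. The main tool is an It\^o formula for viscosity solutions of degenerate linear equations, which holds along every weak solution of the associated stochastic differential equation.
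\end{abstract}
\keywords{Stochastic partial differential equation, invariant manifold, H\"older coefficients, viscosity solution, It\^o formula}
\subjclass[2020]{60H15, 60H10, 35D40}

\maketitle

\section{Introduction}

An invariant finite dimensional submanifold reduces a stochastic partial differential equation (SPDE) to a finite dimensional diffusion. This is the reason for the interest in such submanifolds in term structure modelling; see \cite{Filipovic, Nakayama, BT}. Invariance is usually tested by tangency conditions, whose formulation requires two derivatives of the submanifold or one derivative of the volatilities. In this paper we determine how much smoothness is really needed.

Let $G\subset H$ be continuously embedded separable Hilbert spaces, and let $W=(W^j)_{j\in\bbn}$ be a sequence of independent standard Wiener processes. Given continuous mappings $L:G\to H$ and $A:G\to\ell^2(H)$, we study the SPDE
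\begin{align}\label{SPDE}
dY_t=L(Y_t)\,dt+A(Y_t)\,dW_t,\qquad Y_0=y_0.
\end{align}
Our starting point is the main theorem of Bhaskaran and Tappe \cite[Thm.~4.3]{BT}. It says that a $(G,H)$-submanifold $\calm$ of class $C^2$ is locally invariant if and only if, in local parametrizations $\phi$ and with $y=\phi(x)$,
\begin{align}
\label{tang-A} &A^j(y)\in T_y\calm,\quad j\in\bbn,\\
\label{tang-L} &L(y)-\tfrac12 B_\phi(x)\in T_y\calm.
\end{align}
Here $B_\phi=\sum_j D^2\phi(a^j,a^j)$, where $A^j\circ\phi=D\phi\,a^j$. We call $B_\phi$ the \emph{bracket}.

Let $k$ and $l$ be the degrees of smoothness of $\calm$ and of $A$. For semilinear equations, Filipovi\'c \cite{Filipovic} treated $(k,l)=(2,1)$, and Nakayama \cite{Nakayama} treated $(1,1)$. The theorem above has $(k,l)=(2,0)$, and \cite[Rem.~5.18]{BT} points out that the last two results both lie on the line $k+l=2$. The approach of \cite{BT} was carried over to variational equations in \cite{BT2}. For $G=H$, Abi Jaber and Tappe \cite{AT}, extending \cite{ABI}, recently gave first order criteria for closed sets, assuming that $A$ or its covariance operator is of class $C^2$.

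We will see that the true threshold is the line $k+2l=2$. Write $k=1+\alpha$ and $l=\beta$, and set
\begin{align*}
\calr:=\{(\alpha,\beta)\in[0,1]^2:\alpha+2\beta>1\}\cup\{(1,0),(0,\tfrac12)\}.
\end{align*}
In terms of the Gaussian means $\cale_hf(x):=\bbe[f(x+a(x)W_h)]$, we define the bracket without any derivatives by
\begin{align}\label{bracket-intro}
B_\phi(x):=\lim_{t\downarrow0}\lim_{n\to\infty}\frac2t\big(\cale_{t/n}^n\phi(x)-\phi(x)\big);
\end{align}
Definition \ref{def-bracket} gives the exact meaning. Suppose that $\calm$ is of class $C^{1,\alpha}$ and $A|_\calm$ is of class $C^{0,\beta}$, where $(\alpha,\beta)\in\calr$. Our main result, Theorem \ref{thm-main}, is the equivalence of the following statements:
\begin{enumerate}
\item[(i)] $\calm$ is locally invariant.
\item[(ii)] The bracket exists, and (\ref{tang-A}) and (\ref{tang-L}) hold.
\item[(iii)] Every solution $X$ of the equation in local coordinates gives a solution $\phi(X)$ of (\ref{SPDE}).
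\end{enumerate}
No ellipticity and no uniqueness are assumed, and the drift is only continuous. If $(1+\alpha)(1+\beta)>2$, and also on the whole segment $k+l=2$, one may take $n=1$ in (\ref{bracket-intro}). The criterion at $y$ then involves the coefficients only through $L(y)$ and $A(y)$; see Theorem \ref{thm-pointwise}.

The range $\calr$ is optimal. For every other pair $(\alpha,\beta)$, statement (i) implies neither (ii) nor (iii); see Proposition \ref{prop-Girsanov}. For $\alpha+2\beta<1$ this cannot be repaired by another definition of the bracket, because a hypersurface may then be invariant for \emph{all} drifts with $|L|\le1$; see Theorem \ref{thm-flexible}. We do not know whether a different bracket could restore the equivalence of (i) and (ii) on the open segment $\alpha+2\beta=1$, $0<\alpha<1$.

Our first step is to translate invariance into a linear equation for $\phi$ in the viscosity sense. This step adapts known arguments based on the positive maximum principle \cite{EK, ABI, AT}; compare also \cite{BJ}. The main work is to pass from the resulting inequalities to identities, which is done by an It\^o formula (Theorem \ref{thm-Ito}). Mollification at scale $\delta$ is not enough for this purpose, since it produces errors of order $\delta^{\alpha+\beta-1}$. Instead we show that $D\phi(X)$ is close to a martingale on every time scale, and this improves its regularity in time by exactly the amount that is needed.

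Section \ref{sec-manifolds} contains the preliminaries about $C^1$-submanifolds. The invariance result is presented in Section \ref{sec-main}, and the It\^o formula behind it is proved in Section \ref{sec-Ito}. Section \ref{sec-pointwise} deals with the pointwise criterion, and Section \ref{sec-optimal} with optimality.

\section{Submanifolds of class $C^1$ in embedded Hilbert spaces}\label{sec-manifolds}

This section fixes the terminology, relates invariance to viscosity solutions, and introduces the bracket. For $0<\alpha\le1$ we write $C^{0,\alpha}$ for locally $\alpha$-H\"older mappings, and $C^{0,0}$ stands for continuous mappings. A $C^1$-mapping is of class $C^{1,\alpha}$ if its derivative is of class $C^{0,\alpha}$. The norms of $\bbr^m$ and $\ell^2(\bbr^m)$ are denoted by $|\cdot|$.

\subsection{Graph parametrizations and viscosity solutions}

The following notions are those of \cite{BT}, apart from the degree of smoothness.

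\begin{definition}
A set $\calm\subset G$ is an $m$-dimensional \emph{$(G,H)$-submanifold of class $C^{1,\alpha}$} if $G$ and $H$ induce the same topology on $\calm$, and $\calm$ is covered by relatively open sets $\phi(V)$, where $V\subset\bbr^m$ is open and $\phi\in C^{1,\alpha}(V;H)$ is a homeomorphism onto its image with injective derivatives. The tangent space at $y=\phi(x)$ is $T_y\calm:=D\phi(x)\bbr^m$.

We call $\calm$ \emph{locally invariant} if for each $y_0\in\calm$ there are, on some stochastic basis, a Wiener process $W$, a stopping time $\tau>0$ and an adapted $\calm$-valued process $Y$ which satisfies the integrated form of (\ref{SPDE}) in $H$ up to time $\tau$.
\end{definition}

Let $\calm$ be of class $C^1$. Only the restrictions of $L$ and $A$ to $\calm$ matter, and they are continuous with respect to $\|\cdot\|_H$. H\"older conditions on $A|_\calm$ also refer to this norm. The paths of $Y$ are continuous in $H$, and hence in $G$.

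We call $\phi$ a \emph{graph parametrization} if it comes with an operator $\psi\in L(H,\bbr^m)$ such that $\psi\circ\phi=\Id_V$. If $\phi_0$ is any parametrization and $\psi$ is injective on $T_y\calm$, then $\phi_0\circ(\psi\circ\phi_0)^{-1}$ is a graph parametrization near $y$ by the inverse function theorem. Hence graph parametrizations cover $\calm$, and they are of class $C^{1,\alpha}$ if $\calm$ is. With each of them we associate the continuous mappings
\begin{align*}
a^j:=\psi A^j\circ\phi,\qquad \ell:=\psi L\circ\phi,\qquad g:=L\circ\phi-D\phi\,\ell,
\end{align*}
the operator $\cala f:=\frac12\sum_jD^2f(a^j,a^j)$, and the equation in local coordinates
\begin{align}\label{SDE}
dX_t=\ell(X_t)\,dt+a(X_t)\,dW_t,\qquad X_0=x_0\in V.
\end{align}
Condition (\ref{tang-A}) means that $A^j\circ\phi=D\phi\,a^j$. Local weak solutions of (\ref{SDE}) are understood to take values in $V$. They exist because the coefficients are continuous; see \cite[Thm.~IV.2.2]{IW} and \cite[Sec.~4]{BT}.

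\begin{definition}
Let $u,\gamma\in C(V)$. We call $u$ a \emph{viscosity solution} of $\cala u=\gamma$ if, for every $f\in C^2$, we have $\cala f\ge\gamma$ at the local maxima of $u-f$ and $\cala f\le\gamma$ at its local minima.
\end{definition}

\begin{proposition}\label{prop-viscosity}
Fix a family of graph parametrizations covering $\calm$. Then $\calm$ is locally invariant if and only if (\ref{tang-A}) holds and, for each $\phi$ in the family and each $\zeta\in H$, the function $u_\zeta:=\la\zeta,\phi\ra_H$ is a viscosity solution of $\cala u_\zeta=\la\zeta,g\ra_H$.
\end{proposition}

\begin{proof}
Call $F:H\to\bbr$ cylindrical if it is a $C^2$-function of finitely many continuous linear functionals, and put $\call F:=DF\,L+\frac12\sum_jD^2F(A^j,A^j)$. We show that both statements are equivalent to the following property of cylindrical functions:
\begin{align}\label{PMP}
\call F(y)\le0\quad\text{whenever $F|_\calm$ has a local maximum at $y$.}
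\end{align}

Suppose that $\calm$ is locally invariant and that (\ref{PMP}) fails at $y$. Stop an $\calm$-valued solution starting from $y$ at a bounded time $\tau>0$, before it leaves a small neighborhood of $y$. Then $0\ge\bbe F(Y_\tau)-F(y)=\bbe\int_0^\tau\call F(Y_s)ds>0$, a contradiction.

Conversely, assume (\ref{PMP}). Let $y_0=\phi(x_0)$ and $K:=\phi(B)$, where $B\subset V$ is a closed ball around $x_0$. Choose $\eta\in C(K)$ with $\eta=1$ near $y_0$ and $\eta=0$ on $\phi(\partial B)$. By (\ref{PMP}), the operator $F|_K\mapsto\eta^2\call F|_K$ is well defined and satisfies the positive maximum principle. Its domain is dense in $C(K)$, and it annihilates constants. For such an operator the martingale problem has a $K$-valued c\`adl\`ag solution $Y$ with $Y_0=y_0$; see \cite[Thm.~4.5.4]{EK}. Let $\xi:=\la\zeta,Y\ra_H$. Using polynomials in $\la\zeta,\cdot\ra_H$ as test functions, we get
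\begin{align*}
\bbe|\xi_t-\xi_s|^4\le C\int_s^t\bbe|\xi_r-\xi_s|^2dr\le C(t-s)^2 .
\end{align*}
By Kolmogorov's criterion and the compactness of $K$, the process $Y$ is continuous. Thus $Y-y_0-\int(\eta^2L)(Y)ds$ is a continuous martingale with quadratic variation $\int(\eta^2\sum_jA^j\otimes A^j)(Y)ds$. By the representation theorem \cite[Thm.~8.2]{DZ}, it equals $\int(\eta A)(Y)dW$ on an extended basis. Stopping $Y$ before it leaves $\{\eta=1\}$ proves local invariance.

Next we derive the two stated conditions from (\ref{PMP}). Let $y=\phi(x)$. For $\zeta\perp T_y\calm$ and $\varepsilon>0$, the function $\la\zeta,\cdot-y\ra_H^2-\varepsilon|\psi(\cdot-y)|^2$ has a local maximum on $\calm$ at $y$. Hence $\sum_j\la\zeta,A^j(y)\ra_H^2\le\varepsilon|a(x)|^2$, which gives (\ref{tang-A}). If $\zeta\in H$ is arbitrary and $u_\zeta-f$ has a local maximum at $x$, then $Df(x)=Du_\zeta(x)$, and (\ref{PMP}) for $F=\la\zeta,\cdot\ra_H-f\circ\psi$ reads $\la\zeta,g(x)\ra_H\le\cala f(x)$. For local minima we pass to $-\zeta$.

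Finally, assume the two conditions, and let $F|_\calm$ have a local maximum at $y=\phi(x)$. Then $\zeta:=\nabla F(y)$ is orthogonal to $T_y\calm$, and
\begin{align*}
F(\phi(x+h))-F(y)=u_\zeta(x+h)-u_\zeta(x)+\tfrac12D^2F(y)(D\phi(x)h,D\phi(x)h)+o(|h|^2).
\end{align*}
Testing with $f(x+h):=\varepsilon|h|^2-\frac12D^2F(y)(D\phi(x)h,D\phi(x)h)$ yields $\call F(y)\le\varepsilon|a(x)|^2$ for every $\varepsilon>0$.
\end{proof}

\subsection{The bracket}

Fix a graph parametrization and a point $x\in V$. For the purposes of the next definition we modify $\phi$ and $a$ outside a neighborhood of $x$, so that they become bounded and continuous on $\bbr^m$. We set $\cale_hf(z):=\bbe[f(z+\sum_ja^j(z)W_h^j)]$.

\begin{definition}\label{def-bracket}
The \emph{bracket} $B_\phi(x)\in H$, if it exists, is determined by
\begin{align*}
\lim_{t\downarrow0}\limsup_{n\to\infty}\Big\|\frac2t\big(\cale^n_{t/n}\phi(x)-\phi(x)\big)-B_\phi(x)\Big\|_H=0 .
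\end{align*}
The \emph{pointwise bracket}, if it exists, is $B_\phi^0(x):=\lim_{t\downarrow0}\frac2t(\cale_t\phi(x)-\phi(x))$.
\end{definition}

\begin{lemma}\label{lemma-bracket}
Let $B$ stand for $B_\phi(x)$ or for $B^0_\phi(x)$.
\begin{enumerate}
\item The existence and the value of $B$ do not depend on the modifications.
\item If $\phi$ is of class $C^2$, then $B=\sum_jD^2\phi(x)(a^j(x),a^j(x))$.
\item If $B$ exists, then $\psi B=0$, and $\la\zeta,B\ra_H\le2\cala f(x)$ whenever $f\in C^2$ and $u_\zeta-f$ has a local maximum at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\cale^n_{t/n}f(x)=\bbe f(X^n_t)$, where $X^n$ is the Euler scheme with step $t/n$ for $dX=a(X)dW$, $X_0=x$. Every process $X=x+\int\sigma\,dW$ with $|\sigma|\le\sup|a|$ satisfies
\begin{align}\label{exit}
\bbp\Big(\sup_{s\le t}|X_s-x|\ge r\Big)\le Ct^2/r^4 ,
\end{align}
and this proves (1). Let $f$ be bounded, measurable and of class $C^2$ near $x$. We apply It\^o's formula up to the exit from a ball of radius $r$, and let first $t$ and then $r$ tend to zero. It follows that $\frac1t(\cale^n_{t/n}f(x)-f(x))\to\cala f(x)$, uniformly in $n$. The choices $f=\phi$ and $f=\psi\circ\phi$ give (2) and $\psi B=0$. The last claim follows since $\cale_h$ preserves order.
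\end{proof}

\section{The general invariance result}\label{sec-main}

We now state the main theorem and two consequences, and then reduce its proof to an It\^o formula.

\begin{theorem}\label{thm-main}
Let $(\alpha,\beta)\in\calr$. Suppose that $\calm$ is a finite dimensional $(G,H)$-submanifold of class $C^{1,\alpha}$ and that $A|_\calm$ is of class $C^{0,\beta}$. For any family of graph parametrizations covering $\calm$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\calm$ is locally invariant for (\ref{SPDE}).
\item[(ii)] For each $\phi$ in the family and each $y=\phi(x)$, the bracket $B_\phi(x)$ exists, and (\ref{tang-A}) and (\ref{tang-L}) hold.
\item[(iii)] For each $\phi$ in the family and each local weak solution $X$ of (\ref{SDE}), the process $\phi(X)$ solves (\ref{SPDE}) with the same Wiener process and lifetime.
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma \ref{lemma-bracket}, the case $(\alpha,\beta)=(1,0)$ contains \cite[Thm.~4.3]{BT}. The proof uses the H\"older condition only for the finite dimensional coefficient $a$.
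\end{remark}

\begin{corollary}\label{cor-unique}
In the setting of Theorem \ref{thm-main}, let $\calm$ be locally invariant for the coefficients $(L_0,A)$, where $L_0$ is continuous on $\calm$. Then it is locally invariant for $(L,A)$ if and only if $L-L_0$ is tangent to $\calm$.
\end{corollary}

\begin{proof}
The bracket does not depend on the drift.
\end{proof}

In particular, the Stratonovich form of the criterion, familiar from \cite{Filipovic, Nakayama}, holds for $C^1$-submanifolds in embedded spaces.

\begin{corollary}
Let $\calm$ be of class $C^1$, and let $A\circ\phi\in C^1(V;\ell^2(H))$ for all graph parametrizations. Then $\calm$ is locally invariant if and only if all $A^j$ and $L-\frac12\sum_jDA^j\cdot A^j$ are tangent to $\calm$, where $(DA^j\cdot A^j)\circ\phi:=D(A^j\circ\phi)a^j$.
\end{corollary}

\begin{proof}
We may assume (\ref{tang-A}). By Corollary \ref{cor-unique}, it suffices to prove invariance for the continuous drift $L=\frac12\sum_jDA^j\cdot A^j$. Let $u_\zeta-f$ have a local maximum at $x$, and let $c'=a^j(c)$, $c(0)=x$. The curves $c$ and $\phi\circ c$ are of class $C^2$. With $d^j:=(DA^j\cdot A^j)(\phi(x))$, the inequality $((u_\zeta-f)\circ c)''(0)\le0$ reads
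\[
\la\zeta,d^j-D\phi(x)\psi d^j\ra_H\le D^2f(x)(a^j(x),a^j(x)).
\]
We sum over $j$ and apply Proposition \ref{prop-viscosity}.
\end{proof}

Theorem \ref{thm-main} rests on the following finite dimensional result.

\begin{theorem}[It\^o formula]\label{thm-Ito}
Let $(\alpha,\beta)\in\calr$, let $V\subset\bbr^m$ be open, and let $a\in C^{0,\beta}(V;\ell^2(\bbr^m))$, $\ell\in C(V;\bbr^m)$ and $g\in C(V)$. If $u\in C^{1,\alpha}(V)$ is a viscosity solution of $\cala u=g$, then every local weak solution $X$ of (\ref{SDE}) with lifetime $\tau$ satisfies
\begin{align*}
u(X_{t\wedge\tau})=u(x_0)+\int_0^{t\wedge\tau}(g+Du\,\ell)(X_s)\,ds+\int_0^{t\wedge\tau}(Du\,a)(X_s)\,dW_s .
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(i) $\Rightarrow$ (iii): By Proposition \ref{prop-viscosity}, Theorem \ref{thm-Ito} applies to every $u_\zeta$. Since $g+D\phi\,\ell=L\circ\phi$ and $D\phi\,a^j=A^j\circ\phi$, the claim follows by letting $\zeta$ run through a countable dense set.

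\noindent(iii) $\Rightarrow$ (i): Local weak solutions of (\ref{SDE}) exist.

\noindent(i) $\Rightarrow$ (ii): Fix $x$, and modify $\phi$ and $a$ as in Definition \ref{def-bracket}. Let $X$ be any weak solution of $dX=a(X)dW$, $X_0=x$. We use Theorem \ref{thm-Ito} with $\ell=0$ up to the exit from a small ball. Together with (\ref{exit}), this gives
\[
\bbe\phi(X_t)=\phi(x)+tg(x)+o(t)\quad\text{in $H$,}
\]
uniformly over all such $X$. For fixed $t$ the Euler schemes $X^n$ are tight, and their limit points are weak solutions; see the proof of \cite[Thm.~IV.2.2]{IW}. Hence $B_\phi(x)=2g(x)$, which implies (\ref{tang-L}). Condition (\ref{tang-A}) is part of Proposition \ref{prop-viscosity}.

\noindent(ii) $\Rightarrow$ (i): Write $L\circ\phi-\frac12B_\phi=D\phi\,\tilde\ell$. Applying $\psi$ gives $\tilde\ell=\ell$, and so $B_\phi=2g$. Now Lemma \ref{lemma-bracket}, used for $\pm\zeta$, and Proposition \ref{prop-viscosity} show that $\calm$ is locally invariant.
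\end{proof}

\section{The It\^o formula for viscosity solutions}\label{sec-Ito}

The aim of this section is the proof of Theorem \ref{thm-Ito}.

The case $\alpha=1$ is simple. Then $u$ is twice differentiable almost everywhere, and $\cala u=g$ at these points. Since $D^2u$ is locally bounded and $a,g$ are continuous, the mollifications $u_n$ of $u$ satisfy $\cala u_n\to g$ and $Du_n\to Du$ locally uniformly. So we can pass to the limit in It\^o's formula for $u_n$.

In the other cases we replace $\beta$ by $\min\{\beta,\frac12\}$, so that $0<\beta\le\frac12$. By stopping, we may assume that $\tau$ is bounded by a constant $T$ and that $X=X^\tau$ stays in a compact subset of $V$. Choose $\eta,\tilde\eta\in C_c^\infty(V)$ with $\eta=1$ near this set and $\tilde\eta=1$ near $\supp\eta$, and replace
\begin{align}\label{cutoff}
(u,a,\ell,g)\quad\text{by}\quad(\tilde\eta u,\eta a,\eta\ell,\eta^2g).
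\end{align}
Now all data have compact support, and $u$ is a viscosity solution on $\bbr^m$. Set
\[
\omega(r):=r+\sup_{|x-y|\le r}|Du(x)-Du(y)|,\qquad\omega_g(r):=\sup_{|x-y|\le r}|g(x)-g(y)| .
\]
By subadditivity we have $\omega(r)\le(1+r/\delta)\omega(\delta)$ for all $r,\delta>0$, and likewise for $\omega_g$. The assumption $(\alpha,\beta)\in\calr$ will be used only in the form
\begin{align}\label{little-o}
\omega(\delta)=o(\delta^{1-2\beta})\quad\text{as $\delta\downarrow0$.}
\end{align}
We define
\[
P_t:=Du(X_t),\qquad I_t:=\int_0^{t\wedge\tau}(g+Du\,\ell)(X_r)\,dr .
\]
All processes and the filtration are extended to $t<0$ by their values at zero, and $\bbe_s$ denotes conditional expectation given $\calf_s$.

We need three auxiliary results. The first is a version of a standard property of sup-convolutions; compare \cite[Appendix]{CIL}.

\begin{lemma}\label{lemma-sup}
For $p\in\bbr^m$ and $\lambda>0$ let
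\[
v(x):=\max_{y\in\bbr^m}\Big\{u(y)-p\cdot(y-x)-\frac\lambda2|y-x|^2\Big\},
\]
and let $y$ be a maximizer for $x$. Then $\lambda(y-x)=Du(y)-p$. If $v$ has a second order expansion at $x$, then $Dv(x)=Du(y)$ and
\[
\frac12\sum_jD^2v(x)(\sigma^j,\sigma^j)\ge g(y)-\frac\lambda2|\sigma-a(y)|^2\quad\text{for all $\sigma\in\ell^2(\bbr^m)$.}
\]
\end{lemma}

\begin{proof}
We have $u(y')\le v(x')+p\cdot(y'-x')+\frac\lambda2|y'-x'|^2$ for all $x',y'$, with equality at $(x,y)$. This gives both first order identities. Let $Q:=D^2v(x)+\varepsilon\Id$ with $\varepsilon>0$. As $v+\frac\lambda2|\cdot|^2$ is convex, $Q+\lambda\Id$ is positive definite. Therefore
\[
\tilde Q(k):=\min_{\xi\in\bbr^m}\big\{Q(\xi,\xi)+\lambda|k-\xi|^2\big\}
\]
is a quadratic form, and the minimizer $\xi(k)$ is linear in $k$. Taking $y'=y+k$ and $x'=x+\xi(k)$, we obtain $u(y+k)\le u(y)+Du(y)k+\frac12\tilde Q(k)$ for small $k$. Hence
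\[
2g(y)\le\sum_j\tilde Q(a^j(y))\le\sum_jQ(\sigma^j,\sigma^j)+\lambda|\sigma-a(y)|^2 ,
\]
and we let $\varepsilon\to0$.
\end{proof}

The second result estimates the error in It\^o's formula over one short time step, for all small translates of $X$.

\begin{lemma}\label{lemma-step}
Let $0<\epsilon\le\frac12$, $0<\delta\le1$ and $0<h\le\epsilon^2\delta^{2-2\beta}$. Put
\[
q_{s,r}:=|P_r-P_s|+\omega(\delta),\qquad\vartheta_s:=\Big(\bbe_s\Big[q_{s,s+h}^2+\frac1h\int_s^{s+h}q_{s,r}^2\,dr\Big]\Big)^{1/2}.
\]
Then for all $s\in\bbr$ and $|z|\le\delta$ we have
\begin{align}\label{step}
\big|\bbe_s\big[u(X_{s+h}+z)-u(X_s+z)-(I_{s+h}-I_s)\big]\big|\le C\big(\epsilon\delta\vartheta_s+h\omega_g(\delta)\big),
\end{align}
where $C$ depends only on $a$ and $\ell$.
\end{lemma}

\begin{proof}
Fix $p\in\bbr^m$ and $\lambda\ge2\omega(\delta)/\delta$, and let $v$ be as in Lemma \ref{lemma-sup}. For $\xi\in\bbr^m$ put $q=q(\xi):=|Du(\xi)-p|+\omega(\delta)$. Let $|x-\xi|\le2\delta$, let $y$ be a maximizer for $x$, and set $d:=|y-x|$. On the segment from $x$ to $y$ we have
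\[
|Du-p|\le|Du(\xi)-p|+(3+d/\delta)\omega(\delta)\le3q+\lambda d/2 .
\]
At $y$ the left-hand side equals $\lambda d$. Thus $\lambda d\le6q$, and $|Du-p|\le6q$ on the segment. It follows that
\begin{align}\label{v-u}
0\le v(x)-u(x)\le36q^2/\lambda .
\end{align}
Since $|y-\xi|\le2\delta+6q/\lambda$ and $2\beta\le1$, we also get
\begin{align*}
\lambda|a(y)-a(\xi)|^2+|Du(y)-Du(\xi)|+|g(y)-g(\xi)|\le Ce(\xi),
\end{align*}
where
\[
e(\xi):=\lambda\delta^{2\beta}+\delta^{2\beta-1}q(\xi)+\Big(1+\frac{q(\xi)}{\lambda\delta}\Big)\omega_g(\delta).
\]
The function $v$ is semiconvex. By Alexandrov's theorem it has a second order expansion almost everywhere, and its distributional Hessian is the sum of the pointwise Hessian and a nonnegative measure; see \cite[Secs.~6.3, 6.4]{EG}. Lemma \ref{lemma-sup} shows that
\[
\frac12\sum_jD^2v(x)(a^j(\xi),a^j(\xi))+Dv(x)\ell(\xi)\ge(g+Du\,\ell)(\xi)-Ce(\xi)
\]
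for almost all $x$ with $|x-\xi|\le2\delta$. The same inequality therefore holds at $x=\xi+z$ for every mollification of $v$ at a scale below $\delta$. We apply It\^o's formula to these mollifications along $X+z$, pass to the limit, and use (\ref{v-u}). This bounds the conditional expectation in (\ref{step}) from below by
\begin{align}\label{lower}
-C\,\bbe_s\Big[\frac{q(X_{s+h})^2}\lambda+\int_s^{s+h}e(X_r)\,dr\Big].
\end{align}

The conditional expectation in (\ref{step}) does not involve $p$ and $\lambda$. So the bound extends to $\calf_s$-measurable $p$ and $\lambda\ge2\omega(\delta)/\delta$ with finitely many values, and then to bounded ones. We choose $p:=P_s$ and $\lambda:=\vartheta_s/(\epsilon\delta)$, which is allowed because $\vartheta_s\ge\omega(\delta)$. As $\bbe_s\int_s^{s+h}q_{s,r}dr\le h\vartheta_s$, the expression (\ref{lower}) is at least
\[
-C\big(\epsilon\delta\vartheta_s+\epsilon^{-1}h\delta^{2\beta-1}\vartheta_s+h\omega_g(\delta)\big).
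\]
Since $h\delta^{2\beta-1}\le\epsilon^2\delta$, this is one half of (\ref{step}). The other half follows by considering $-u$ and $-g$.
\end{proof}

The third result is the key step. Let $\|\cdot\|$ be the norm of $L^2(\bbr\times\Omega)$, and set
\[
\Theta(h):=\sup_{0<h'\le h}\|P_{\cdot+h'}-P\| .
\]
For $h'\le1$ these increments are bounded and vanish outside $J:=[-1,T]$. The process $\vartheta$ from Lemma \ref{lemma-step} satisfies
\begin{align}\label{theta}
\|\vartheta\mathbf 1_J\|\le C\big(\Theta(h)+\omega(\delta)\big).
\end{align}

\begin{lemma}\label{lemma-gain}
With $\gamma:=\frac{1-2\beta}{2-2\beta}$ we have $\Theta(h)=o(h^\gamma)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
Fix $\epsilon$. For small $h$ define $\delta$ by $h=\epsilon^2\delta^{2-2\beta}$, so that $\delta^{1-2\beta}$ is a constant multiple of $h^\gamma$. Let $h'\le h$, and put $\Delta_s:=P_{s+h'}-P_s$ and $\bar\Delta_s:=\bbe_s\Delta_s$. We use (\ref{step}) with step $h'$, for $z=\delta e_i$ and for $z=0$, and subtract. The terms containing $I$ cancel. Since $|u(x+\delta e_i)-u(x)-\delta\partial_iu(x)|\le\delta\omega(\delta)$, division by $\delta$ gives
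\[
|\bar\Delta_s|\le C\big(\epsilon\vartheta_s+\omega(\delta)+\delta^{1-2\beta}\omega_g(\delta)\big).
\]
By (\ref{theta}) and (\ref{little-o}) we obtain $\|\bar\Delta\|\le C_0\epsilon\Theta(h)+o(h^\gamma)$, uniformly in $h'$, with $C_0$ independent of $\epsilon$.

On the other hand, $\Delta_s$ is $\calf_{s+h'}$-measurable, and therefore
\[
\Theta(2h)^2\ge\|\Delta+\Delta_{\cdot+h'}\|^2=2\|\Delta\|^2+2\la\Delta,\bar\Delta_{\cdot+h'}\ra\ge2\|\Delta\|\big(\|\Delta\|-\|\bar\Delta\|\big).
\]
This implies $\|\Delta\|\le2^{-1/2}\Theta(2h)+\|\bar\Delta\|$. Taking the supremum over $h'$, we arrive at
\[
(1-C_0\epsilon)\,\Theta(h)\le2^{-1/2}\Theta(2h)+o(h^\gamma).
\]
As $\gamma<\frac12$, we can choose $\epsilon$ so small that $c:=2^{\gamma-1/2}/(1-C_0\epsilon)\in(0,1)$. The finite numbers $m_n:=\sup\{h^{-\gamma}\Theta(h):2^{-n-1}<h\le2^{-n}\}$ then satisfy $m_{n+1}\le cm_n+o(1)$, and so they tend to zero.
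\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Ito}]
The bounded continuous process $N:=u(X)-I$ is constant before time $0$ and after time $T$. We use (\ref{step}) with $z=0$, $\epsilon=\frac12$ and $h=\frac14\delta^{2-2\beta}$. Then $\delta h^\gamma$ is a constant multiple of $h$, and (\ref{theta}), (\ref{little-o}) and Lemma \ref{lemma-gain} give
\begin{align*}
h\,\big|\bbe[N_T-N_0]\big|=\Big|\int_J\bbe[N_{s+h}-N_s]\,ds\Big|\le C\big(\delta\Theta(h)+\delta\omega(\delta)+h\omega_g(\delta)\big)=o(h).
\end{align*}
Hence $\bbe N_\tau=\bbe N_0$. The argument applies to every stopping time smaller than $\tau$ as well, so $N$ is a martingale.

It remains to identify $N$. For $f\in C_c^\infty(\bbr^m)$, the process $N-N_0-\int_0^{\cdot\wedge\tau}(Df\,a)(X)dW$ is the martingale part of the continuous semimartingale $(u-f)(X)$. Computing the quadratic variation of $(u-f)(X)$ from squared increments, we see that it is at most $T\sup|a|^2\sup|Du-Df|^2$. Letting $f\to u$ in $C^1$ finishes the proof.
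\end{proof}

\section{Pointwise invariance conditions}\label{sec-pointwise}

Here we show that, in a smaller range of exponents, the bracket can be computed from a single Gaussian mean. Let
\[
\calr_0:=\{(\alpha,\beta)\in[0,1]^2:(1+\alpha)(1+\beta)>2\}\cup\{(1,0),(0,1)\}.
\]
This subset of $\calr$ contains all pairs with $\alpha+\beta\ge1$.

\begin{theorem}\label{thm-pointwise}
For $(\alpha,\beta)\in\calr_0$, Theorem \ref{thm-main} also holds with $B_\phi^0$ in place of $B_\phi$.
\end{theorem}

\begin{proof}
The implication (ii) $\Rightarrow$ (i) is proved as before. Assuming (i), we have to show that $B_\phi^0(x)=2g(x)$ for fixed $x$. We cut off $\phi$, $a$ and $g$ around $x$ as in (\ref{cutoff}), and put $Z_t:=\sum_ja^j(x)W_t^j$.

If $\alpha=1$, then for $\|\zeta\|_H\le1$ and almost all $y$ we have
\[
\Big|\frac12\sum_jD^2u_\zeta(y)(a^j(x),a^j(x))-\la\zeta,g(x)\ra_H\Big|\le C|a(y)-a(x)|+\|g(y)-g(x)\|_H .
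\]
The claim then follows from It\^o's formula for the mollifications of $u_\zeta$ along $x+Z$.

Now let $\alpha<1$, so that $\beta>0$. Define $\omega$ and $\omega_g$ as in Section \ref{sec-Ito}, with $D\phi\in H^m$ in place of $Du$. For $t\le1$ and $z\in\bbr^m$ put $\delta:=t^{(1+\beta)/2}$ and $\nu:=1+|z|/\sqrt t$. The assumption gives $\delta\omega(\delta)=o(t)$. Let $\sigma(t,z)$ be the standard deviation of $D\phi(x+z+Z_t)$.

Take a weak solution of $dX=a(X)dW$ with $X_0=x+z$. By Theorem \ref{thm-Ito},
\[
\|\bbe\phi(X_t)-\phi(x+z)-tg(x)\|_H\le C\nu t\,\omega_g(\sqrt t).
\]
The difference $\Delta:=X_t-(x+z+Z_t)$ satisfies $\bbe\Delta=0$ and $\bbe|\Delta|^2\le C\nu^2\delta^2$. We expand $\phi(X_t)$ to first order around $x+z+Z_t$, with remainder at most $|\Delta|(1+|\Delta|/\delta)\omega(\delta)$. This yields, uniformly in $z$,
\begin{align}\label{frozen-1}
\|\bbe\phi(x+z+Z_t)-\phi(x+z)-tg(x)\|_H\le C\nu\delta\,\sigma(t,z)+\nu^2o(t).
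\end{align}

Fix $K\ge1$, and compare (\ref{frozen-1}) at $z$ and at $z+K\nu\delta e_i$. For small $t$ this shift at most doubles $\nu$, and it changes $\sigma$ by at most $\omega(K\nu\delta)\le2K\nu\omega(\delta)$. Dividing by $K\nu\delta$, we get
\begin{align}\label{frozen-2}
\|\bbe D\phi(x+z+Z_t)-D\phi(x+z)\|_{H^m}\le\frac CK\sigma(t,z)+\nu\,o\big(t^{(1-\beta)/2}\big),
\end{align}
with $C$ independent of $K$. Let $F_t:=D\phi(x+Z_t)$, and let $\sigma(t):=\sigma(t,0)$. Averaging the square of (\ref{frozen-2}) in $z$ with respect to the law of $Z_t$, and noting that $\bbe[\sigma(t,Z_t)^2]\le\sigma(2t)^2$, we find
\[
\big\|\bbe[F_{2t}\mid Z_t]-F_t\big\|_{L^2(\Omega)}\le\frac CK\sigma(2t)+o\big(t^{(1-\beta)/2}\big).
\]
Conditioning on $Z_t$ multiplies the norm of the $n$-th term in the Hermite expansion of $F_{2t}$ by $2^{-n/2}$. So $\bbe[F_{2t}\mid Z_t]$ has standard deviation at most $2^{-1/2}\sigma(2t)$, and
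\[
\sigma(t)\le\big(2^{-1/2}+C/K\big)\sigma(2t)+o\big(t^{(1-\beta)/2}\big).
\]
For large $K$, the iteration from Lemma \ref{lemma-gain} gives $\sigma(t)=o(t^{(1-\beta)/2})$. Hence the right-hand side of (\ref{frozen-1}) is $o(t)$ for $z=0$.
\end{proof}

\section{Optimality of the regularity assumptions}\label{sec-optimal}

All counterexamples in this section are graphs. We take $G=H=\bbr^{m+1}$, $\phi(x)=(x,u(x))$ and $A^j=(a^j,Du\,a^j)$, independent of the last coordinate. By Proposition \ref{prop-viscosity}, the graph is locally invariant if and only if $u$ is a viscosity solution of
\begin{align}\label{graph}
\cala u=L_{m+1}\circ\phi-Du\,\ell .
\end{align}
H\"older bounds will follow from the elementary estimate
\begin{align}\label{lacunary}
\sum_n\delta_n^\kappa\min\{1,r/\delta_n\}\le Cr^\kappa\qquad\text{if $0<\kappa<1$ and $\delta_{n+1}\le\delta_n/2$.}
\end{align}

\subsection{The critical exponents}

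The first example is built on Girsanov's equation $dX=|X|^\beta dW$ from \cite{Girsanov}.

\begin{proposition}\label{prop-Girsanov}
For each $(\alpha,\beta)\in[0,1]^2\setminus\calr$ there are a $C^{1,\alpha}$-curve in $\bbr^2$, a volatility of class $C^{0,\beta}$ and a constant drift for which statement (i) of Theorem \ref{thm-main} is true, while (ii) and (iii) are false.
\end{proposition}

\begin{proof}
After increasing the exponents, we have $\alpha+2\beta=1$ and $0<\beta<\frac12$. Let $u(x):=|x|^{1+\alpha}$, $a^1(x):=|x|^\beta$, $a^j:=0$ for $j\ge2$, and $L:=(0,c)$ with $c:=\alpha(1+\alpha)/2$. Then $u'a^1=(1+\alpha)\operatorname{sgn}(x)|x|^{1-\beta}$ is of class $C^{0,\beta}$. The equation $\cala u=c$ holds classically for $x\ne0$. For $f\in C^2$, the function $u-f$ has no local maximum at $0$, and $\cala f(0)=0\le c$. Thus (i) holds.

Since $a(0)=0$, we have $B_\phi(0)=0$, and $X\equiv0$ solves (\ref{SDE}). As $L$ is not tangent to the curve at the origin, (ii) and (iii) fail.
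\end{proof}

The next example shows that the iteration in Definition \ref{def-bracket} cannot be omitted on all of $\calr$. It also shows that the range in Theorem \ref{thm-pointwise} is optimal for $0<\beta\le(\sqrt5-1)/2$. For larger $\beta$ we make no such claim.

\begin{example}
Let $\beta>0$, $\beta(1+\beta)\le1$ and $(1+\alpha)(1+\beta)=2$. Take a nonzero smooth function $\rho$ on $\bbr^3$ with support in $\{1<|x|<2\}$, so small that $f:=1-(4\pi|\cdot|)^{-1}*\rho^2\ge\frac12$. Then $\Delta f=\rho^2$. Let $\eta\in C_c^\infty(\{|x|<2\})$ equal $1$ on the unit ball. For $n\ge2$ put $R_n:=2^{-n^2}$ and $\delta_n:=R_n^{1+\beta}$, and for $(x,y)\in\bbr^3\times\bbr$ define
\[
u_n(x,y):=R_n^2f\Big(\frac x{R_n}\Big)\eta\Big(\frac x{2^nR_n}\Big)\cos\frac y{\delta_n},\qquad s_n(x):=\sum_{j\ge n}R_j^\beta\,\frac{\rho}{\sqrt f}\Big(\frac x{R_j}\Big).
\]
Let $u:=\sum_nu_n$, $a^j:=(e_j,0)$ for $j\le3$, $a^4:=(0,s_2)$, and $a^j:=0$ otherwise.

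The functions $s_n$ are uniformly $\beta$-H\"older, $|s_n|\le CR_n^\beta$, and $s_2=s_n$ on $\supp u_n$. Since $R_n^2=\delta_n^{1+\alpha}$, estimate (\ref{lacunary}) gives $u\in C^{1,\alpha}$. The increments of $Du_n\,a^j$ over a distance $r$ are at most $CR_n\min\{1,r/\delta_n\}+C\delta_n^\alpha r^\beta$. As $R_n\le\delta_n^\beta$, we get $A\in C^{0,\beta}$.

We have $\Delta_xu_n=(\rho^2(x/R_n)+\varepsilon_n(x))\cos(y/\delta_n)$, with continuous $\varepsilon_n=O(2^{-n})$ and $\varepsilon_n(0)=0$. The term $s_2^2\partial_y^2u_n$ cancels the part containing $\rho^2$ up to $O((R_{n+1}/R_n)^{2\beta})$. So $g_0:=\sum_n\cala u_n$ converges uniformly, and $g_0(0)=0$. By the stability of viscosity solutions under uniform limits, the graph of $u$ is locally invariant for $L=(0,g_0)$. However, for a three-dimensional Wiener process $Z$ and $t=R_n^2$ we have
\[
\frac2t\big(\bbe u(Z_t,0)-u(0)\big)=\frac1t\int_0^t\sum_j\bbe\Delta_xu_j(Z_r,0)\,dr\ge\int_0^1\bbe\rho^2(Z_r)\,dr+o(1).
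\]
Hence (\ref{tang-L}) fails at the origin if $B_\phi$ is replaced by $B^0_\phi$.
\end{example}

\subsection{Submanifolds below the critical line}

\begin{theorem}\label{thm-flexible}
Let $\alpha,\beta\ge0$ and $\alpha+2\beta<1$. For some $m\in\bbn$ there are a $C^{1,\alpha}$-hypersurface $\calm\subset\bbr^{m+1}$ and a nowhere vanishing vector field $A^1$ of class $C^{0,\beta}$ such that $\calm$ is locally invariant for $dY=L(Y)dt+A^1(Y)dW^1$ for every continuous $L$ with $|L|\le1$.
\end{theorem}

Thus Corollary \ref{cor-unique} fails below the critical line. Consequently, no condition of the form (\ref{tang-L}), with a bracket depending only on $\calm$ and $A$, characterizes invariance there. A related phenomenon for first order Hamilton--Jacobi equations was found by Tran and Yu \cite{TY}. We superpose oscillations in the manner of convex integration \cite{Nash, DS}. The use of transported phases which are restarted by cutoffs in time is borrowed from work on the Euler equations; see \cite{Isett}.

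We first prepare the profile of the oscillations. Fix smooth $2\pi$-periodic functions $\chi_1,\chi_2\ge0$, each vanishing on some interval, with $\chi_1+\chi_2>0$. Choose smooth $2\pi$-periodic functions $\pi_i$ with $\pi_i'=1$ on $\supp\chi_i$, and let $\Pi:=\operatorname{diag}(\pi_1,\pi_1,\pi_2,\pi_2)$. Denote by $\calc$ the class of smooth functions $F(\tau,z)$ of $\tau\in\bbr$ and $z=(z^1,z^2)\in\bbr^2\times\bbr^2$ which are $2\pi$-periodic in all variables and satisfy $D_{z^i}F=0$ for $\tau\notin\supp\chi_i$. This class is stable under differentiation and under composition with smooth functions, and
\begin{align}\label{reset}
D_zF\,\Pi'=D_zF\quad\text{for all $F\in\calc$.}
\end{align}

\begin{lemma}\label{lemma-cell}
There are real-valued $w,p,q\in\calc$ and $\bbr^4$-valued $P,Q\in\calc$ such that, with $M:=D_z^2w$,
\[
p^2+q^2=1,\qquad M(P,P)=q^2,\qquad M(Q,Q)=-p^2,\qquad M(P,Q)=0 .
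\]
\end{lemma}

\begin{proof}
On $\bbr^2$ let $f_i:=\sin y_i$, $\varphi:=-f_1-f_2+\frac\kappa4\sin2y_1\sin2y_2$, $U_0:=(1,f_2)$ and $U_0':=(f_1,1)$. Then
\[
D^2\varphi(U_0,U_0')=\kappa+(f_1^2+f_2^2)(1+O(\kappa)),
\]
which is positive for small $\kappa>0$. Put $w:=\chi_1\varphi(z^1)+\chi_2\varphi(z^2)$ and $U:=(\chi_1U_0(z^1),\chi_2U_0(z^2))$, and define $U'$ likewise. Then $M(U,U')\ge2c$ for some $c>0$.

The Gram matrix of $U,U'$ with respect to $M$ thus has eigenvalues with $\lambda_+-\lambda_-\ge4c$. Its eigenvectors have nonzero first coordinates, so they can be normalized smoothly. Forming the corresponding combinations of $U$ and $U'$, we obtain $P_0,Q_0\in\calc$ with $M(P_0,P_0)=\lambda_+$, $M(Q_0,Q_0)=\lambda_-$ and $M(P_0,Q_0)=0$.

Let $\mu$ be smooth with $\mu=0$ on $(-\infty,c]$ and $\mu=\frac\pi2$ on $[2c,\infty)$. Put $p:=\cos\mu(\lambda_+)$ and $q:=\sin\mu(\lambda_+)$. We have $\lambda_+>c$ where $q\ne0$, and $\lambda_-<-2c$ where $p\ne0$. Hence $P:=qP_0/\sqrt{\lambda_+}$ and $Q:=pQ_0/\sqrt{-\lambda_-}$, extended by zero, are as required.
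\end{proof}

Increasing $\alpha$ and $\beta$, we may assume that $\alpha=1-2\theta$ with $0<\beta<\theta<\frac12$. Fix $N\in\bbn$ with $\alpha N\ge7$ and $\theta N\ge2$, and set
\[
\delta_n:=1/n!,\qquad\epsilon_n:=\delta_n^\theta,\qquad R_n:=\delta_n^{1-\theta},\qquad T_n:=n^2R_n .
\]
Then $R_n\epsilon_n=\delta_n$, $R_n/\epsilon_n=\delta_n^\alpha$ and $R_n^2=\delta_n^{1+\alpha}$. Let $m:=4N+2$. We write points as $x=(t,x_*,x_1,\ldots,x_N)$ with $x_i\in\bbr^4$, and vectors as $v=(v_t,v_*,v_1,\ldots,v_N)$. Block indices and congruences are understood modulo $N$. For $n\ge n_0$ and $F\in\calc$ we define functions on $\bbr^m$ recursively by
\begin{align*}
b_n&:=\sum_{n_0\le j<n,\ j\equiv n}\epsilon_jS_j,& z_n&:=\delta_n^{-1}\big(x_n-T_n\Pi(t/T_n)b_n\big),\\
F_n&:=F(t/T_n,z_n),& S_n&:=p_{n+1}P_n+q_{n+1}Q_n .
\end{align*}
This is possible since $b_n$ only involves $z_j$ with $j\le n-N+1<n$. Let $K:=\sup(|P|+|Q|)$. We take $n_0$ so large that $\sum_{j\ge n}\epsilon_j\le2\epsilon_n$ and $|b_n|\le1$ for $n\ge n_0$.

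Call $\xi\in\bbr^m$ \emph{$n$-adapted at $x$} if $\xi_t=1$ and $|\xi_j-b_j(x)|\le(2K+1)\epsilon_j$ for $n_0\le j\le n$. For such a vector let
\[
\calb_n:=\{\lambda\xi+e:|\lambda|\le R_n,\ |e|\le\delta_n\}.
\]
For $v\in\calb_n$ we put $\hat v:=\delta_n^{-1}(v_n-v_tb_n(x))$. Note that $|\hat v|\le2K+3$.

\begin{lemma}\label{lemma-derivatives}
Let $n_0$ be large enough. If $\xi$ is $n$-adapted at $x$, $v,v'\in\calb_n$ and $F\in\calc$, then at the point $x$ we have
\begin{align}
\label{der-b}&|\partial_vb_n|+|\partial_v\partial_{v'}b_n|\le n^{-4}\epsilon_n,\\
\label{der-F}&\partial_vF_n=(D_zF)_n\hat v+O(n^{-2}),\qquad\partial_v\partial_{v'}F_n=(D_z^2F)_n(\hat v,\hat v')+O(n^{-2}).
\end{align}
The implied constants depend only on $F$, $\Pi$ and $K$.
\end{lemma}

\begin{proof}
By (\ref{reset}) we have, on all of $\bbr^m$,
\[
\partial_vF_n=\frac{v_t}{T_n}(\partial_\tau F)_n+(D_zF)_nZ_v,\qquad Z_v:=\delta_n^{-1}\big(v_n-v_tb_n-T_n\Pi\,\partial_vb_n\big).
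\]
Here $|v_t|/T_n\le2n^{-2}$. If (\ref{der-b}) holds, then at $x$ we have $Z_v=\hat v+O(n^{-2})$ and
\[
\partial_{v'}Z_v=-\delta_n^{-1}\big(v_t\partial_{v'}b_n+v_t'\Pi'\partial_vb_n+T_n\Pi\,\partial_{v'}\partial_vb_n\big)=O(n^{-2}).
\]
Differentiating the formula for $\partial_vF_n$ once more, we see that (\ref{der-b}) implies (\ref{der-F}).

We prove (\ref{der-b}) by induction; it is trivial for $n<n_0+N$. Let $j\le n-N$. By (\ref{der-F}) for $j$ and $j+1$, the first and second derivatives of $S_j$ along $\calb_{j+1}\subset\calb_j$ are bounded at $x$. Moreover, $\calb_n\subset(R_n/R_{j+1})\calb_{j+1}$ and $R_j\le nR_{j+1}$. The left-hand side of (\ref{der-b}) is therefore at most
\[
C\sum_{j\le n-N}\epsilon_j\frac{R_n}{R_{j+1}}\le Cn\epsilon_n\sum_{j\le n-N}\Big(\frac{\delta_n}{\delta_j}\Big)^\alpha\le Cn^{2-\alpha N}\epsilon_n\le Cn^{-5}\epsilon_n .
\]
As $C$ does not depend on $n_0$, this closes the induction for large $n_0$.
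\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flexible}]
We define
\[
u:=\frac{x_*^2}2-\frac{t^2}4+\sum_{n\ge n_0}R_n^2w_n,\qquad a:=(1,p_{n_0},a_1,\ldots,a_N),\qquad a_i:=\sum_{j\ge n_0,\ j\equiv i}\epsilon_jS_j .
\]

\emph{Step 1: Regularity.} Since $|a_n-b_n|\le2K\epsilon_n$, the vector $a(x)$ is $n$-adapted at $x$ for all $n$. Lemma \ref{lemma-derivatives} gives
\[
|DF_n|\le C\delta_n^{-1},\quad|D^2F_n|\le C\delta_n^{-2},\quad|DF_n\,a|\le CR_n^{-1},\quad|Db_n|\le\epsilon_n/\delta_n .
\]
By (\ref{lacunary}) we get $u\in C^{1,\alpha}$. As $\epsilon_n\le C\delta_{n+1}^\beta$, we also get $a\in C^{0,\beta}$. Next, with $r:=|x-x'|$, we claim that
\[
|(Dw_n\,a)(x)-(Dw_n\,a)(x')|\le CR_n^{-1}\min\{1,r/\delta_n\}+C\delta_n^{-1}|a(x)-a(x')| .
\]
This is clear for $r\ge\delta_n$. For $r<\delta_n$, each $b_j$ with $j\le n$ varies by at most $\epsilon_j$ on the segment from $x$ to $x'$. So $\xi:=a(x)$ is $n$-adapted along the segment, and there $|D\partial_\xi w_n|\le C/(R_n\delta_n)$ by (\ref{der-F}). This proves the claim. Multiplying by $R_n^2$ and summing, we obtain the bound $Cr^{1-\theta}+C|a(x)-a(x')|$. Hence $Du\,a\in C^{0,\beta}$.

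\emph{Step 2: Second derivatives.} For $J\ge n_0$ let $u^J$ be obtained from $u$ by summing over $n\le J$ only. Define $a^{J,+}$ and $a^{J,-}$ like $a$, but with $S_j$ replaced by $0$ for $j>J$, and with $S_J$ replaced by $P_J$ and by $Q_J$, respectively. Then $u^J\to u$ and $a^{J,\pm}\to a$ uniformly.

The vector $\xi:=a^{J,\pm}(x)$ is $J$-adapted at $x$. For $n<J$ and $v=R_n\xi$ we have $\hat v=S_n+O(\epsilon_{n+N}/\epsilon_n)=S_n+O(n^{-2})$. By (\ref{der-F}) and Lemma \ref{lemma-cell},
\[
R_n^2\,\partial_\xi^2w_n=p_{n+1}^2q_n^2-q_{n+1}^2p_n^2+O(n^{-2})=p_{n+1}^2-p_n^2+O(n^{-2}).
\]
For $n=J$ the same holds with $p_{J+1}^2$ replaced by $1$ or $0$, according to the sign. The quadratic part of $u$ contributes $p_{n_0}^2-\frac12$. The sum telescopes to $\pm\frac12+O(1/n_0)$. For large $n_0$ we conclude that, everywhere and for all $J$,
\[
D^2u^J(a^{J,+},a^{J,+})\ge\tfrac14,\qquad D^2u^J(a^{J,-},a^{J,-})\le-\tfrac14 .
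\]

\emph{Step 3: Invariance.} Let $f\in C^2$, and let $u-f$ have a local maximum at $x$. After adding $|\cdot-x|^4$ to $f$, the functions $u^J-f$ have local maxima at points converging to $x$. At these points $D^2f\ge D^2u^J$, and so $D^2f(x)(a(x),a(x))\ge\frac14$. In the same way, $D^2f(a,a)\le-\frac14$ at local minima.

Let $\calm$ be the graph of $u$ over the open unit ball $V$, and let $A^1:=c\,(a,Du\,a)$, where $c^2\ge8(1+\sup_V|Du|)$. If $|L|\le1$, then the right-hand side of (\ref{graph}) lies in $[-c^2/8,c^2/8]$. Hence $u$ is a viscosity solution of (\ref{graph}), and $\calm$ is locally invariant.
\end{proof}

\end{document}
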